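\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}

\newcommand\A{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\cX{\mathcal{X}}
\newcommand\Kbar{\overline{K}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\step[1]{\par\medskip\noindent{\sc #1}\ }

\begin{document}

\title{$\A^1$-curves over nonclosed fields without stable log maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
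Chen and Zhu showed that a separably $\A^1$-connected pair over a large field, with smooth and separably rationally connected boundary, has a very free $\A^1$-curve ending at each rational boundary point. We give a short proof based on the infinitesimal lifting property of smooth morphisms. It only requires the boundary to be rationally chain connected. The same argument yields their theorem on integral points over function fields of curves.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

An $\A^1$-curve on a pair $(X,D)$ is a morphism $\PP^1\to X$ which meets the divisor $D$ exactly at $\infty$. Chen and Zhu developed the theory of these curves in \cite{CZ14,CZ19}, and proved two arithmetic theorems about them in \cite{CZ16}. Their proofs construct combs as stable log maps and smooth them in the moduli stack of such maps. Later gluing arguments take the same route \cite{CLT,Han}.

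We deduce both theorems from a single statement about ordinary smooth morphisms, Proposition \ref{prop:lift}. The terminology and the standard facts that we use are collected in Section \ref{ss:notations}.

\subsection{Over large fields}

A field $K$ is \emph{large} if every smooth $K$-curve with a rational point has infinitely many. Koll\'ar \cite[Theorem 1.4]{Kol99} found very free rational curves through the rational points of smooth proper separably rationally connected varieties over such fields. The counterpart for pairs is the following.

\begin{thm}\label{thm:large}
Let $X$ be a smooth variety over a large field $K$, and let $D\subset X$ be a smooth divisor. Assume that, over $\Kbar$, the pair $(X,D)$ has a very free $\A^1$-curve and any two points of $D$ are joined by a chain of rational curves in $D$. Then every $p\in D(K)$ is the endpoint of a very free $\A^1$-curve defined over $K$.
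\end{thm}

The characteristic is arbitrary and $K$ may be imperfect. The theorem contains \cite[Theorem 1.1]{CZ16}, where $X$ is proper and $D$ is separably rationally connected, since any two geometric points of such a $D$ lie on a rational curve \cite[IV.3.9]{Kol96}.

We keep the plan of \cite{CZ16}. A first comb, in the style of \cite{KMM}, moves the endpoint along $D$. Then Koll\'ar's comb, with constant handle and conjugate teeth, gives a curve over $K$. The simplification is in the way combs are built and smoothed. In \cite{CZ16} this takes an expansion of the target, a log structure on the comb, Galois descent for the resulting log map, and the algebraicity and deformation theory of the stack of stable log maps. Here the tangency condition is encoded by a smooth scheme $Y$ over a ruled surface, defined locally by one equation. A comb is a section of $Y$ over a reducible curve, and it is smoothed by one cohomology computation. Squaring the fiber coordinate of the ruled surface makes this work for an arbitrary handle.

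The scheme $Y$ is a base change of the familiar smooth morphism $X\to[\A^1/\Gm]$, cf.\ \cite{Ols}. Hassett and Tschinkel \cite[Section 3]{HT08} already deformed combs together with an isomorphism of line bundles. The closest precedent we know for the squaring is the work of Xu and Xu \cite[Section 3]{XX} on rational curves in open varieties. They ramify the handle in order to gain positivity from a thickening of the exceptional curves; below, these two roles are exchanged.

\subsection{Over function fields}

Let $B$ be a smooth projective curve over an algebraically closed field $k$ of characteristic zero. A \emph{model} of a proper pair $(X,D)$ over $k(B)$ consists of a normal variety $\cX$, flat and proper over $B$, and a closed subscheme $\cD$, flat over $B$, with generic fibers $X$ and $D$. A place $b$ has \emph{good reduction} if $\cX_b$ and $\cD_b$ are smooth. A \emph{$T$-integral point} is a section $f\colon B\to\cX$ with $f^{-1}(\cD)\subset T$. The next statement is \cite[Theorem 1.4]{CZ16}, which extends a result of Hassett and Tschinkel \cite[Theorem 1]{HT08}.

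\begin{thm}\label{thm:density}
Let $(X,D)$ be a proper $\A^1$-connected pair over $k(B)$, with $X$ smooth and $D$ smooth and rationally connected. Let $(\cX,\cD)$ be a model, and let $T\subset B$ be a nonempty finite set such that $\cX$ and $\cD$ are nonsingular over $B\smallsetminus T$. Let $b_1,\dots,b_r\notin T$ be distinct places of good reduction, and let $x_i\in\cX_{b_i}\smallsetminus\cD_{b_i}$ lie on a free $\A^1$-curve of $(\cX_{b_i},\cD_{b_i})$.

Then some $T$-integral point passes through all the $x_i$. Moreover, the $T$-integral points are Zariski dense.
\end{thm}

\subsection{Notations}\label{ss:notations}

Let $B$ be the spectrum of a field or a smooth curve. A \emph{smooth pair} over $B$ is a smooth separated $B$-scheme $\cX$ of finite type, with an effective Cartier divisor $\cD$ which is smooth over $B$. We write $\cT=T_{\cX/B}(-\log\cD)$.

An \emph{$\A^1$-curve of contact order} $c\ge1$ is a morphism $g$ from $\PP^1$ to a fiber of $\cX$, over some field, such that $g^*\cD=c\cdot\infty$. Its \emph{endpoint} is $g(\infty)$. It is \emph{free} if $g^*\cT$ is globally generated, and \emph{very free} if $g^*\cT$ is ample. These conditions amount to $H^1(g^*\cT(-1))=0$ and $H^1(g^*\cT(-2))=0$ respectively. Let $u$ be the coordinate on $\PP^1$. Replacing $g(u)$ by $g(u^n)$ multiplies $c$ by $n$, and preserves $g(0)$, $g(\infty)$, freeness and very freeness. For a proper smooth pair over a field, being \emph{separably $\A^1$-connected} is equivalent to having a very free $\A^1$-curve over the algebraic closure \cite[Sections 1.4 and 2.3]{CZ19}. In characteristic zero the word ``separably'' may be dropped.

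We use four standard facts.
\begin{enumerate}
\item[(F1)] Let $Y\to R$ be smooth, and let $W\subset W'$ be a closed immersion of $R$-schemes whose ideal $I$ has square zero. An $R$-morphism $s\colon W\to Y$ extends to $W'$ if $H^1(W,s^*T_{Y/R}\otimes I)=0$ \cite[Expos\'e III, Section 5]{SGA1}.
\item[(F2)] If $Y\to\PP^1_B$ is separated and of finite type, its sections are parametrized by an algebraic space locally of finite type over $B$ \cite[Section 6]{Art}. In the quasi-projective case this is an open part of a Hilbert scheme.
\item[(F3)] Let $S$ be proper over $K[[t]]$, and let $Y$ be separated and of finite type over $K[[t]]$. A compatible system of morphisms $S\to Y$ modulo $t^n$, $n\ge1$, comes from a unique morphism $S\to Y$ \cite[5.4.1]{EGA}.
\item[(F4)] A large field $K$ is existentially closed in $K((t))$ \cite[Proposition 1.1]{Pop}. Thus every finitely generated $K$-subalgebra of $K((t))$ has a $K$-homomorphism to $K$.
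\end{enumerate}

\section{A lifting technique}

\begin{construction}\label{con:Y}
Let $(\cX,\cD)$ be a smooth pair over $B$, and let $\Delta$ be an effective Cartier divisor on a $B$-scheme $R$. Let $Y(R,\Delta)$ be the scheme over $R\times_B\cX$ of isomorphisms $\cO(\Delta)\cong\cO(\cD)$ which match the two canonical sections. In terms of local equations $\delta$ of $\Delta$ and $x_1$ of $\cD$,
\[
Y(R,\Delta)=\{x_1=a\delta\}\subset R\times_B\cX\times\Gm,
\]
where $a$ is the coordinate on $\Gm$. For a smooth connected curve $C$, the lifts of a morphism $\gamma\colon C\to R$ to $Y(R,\Delta)$ are therefore as follows.
\begin{enumerate}
\item[(a)] If $\gamma(C)\not\subset\Delta$, a lift is a $B$-morphism $f\colon C\to\cX$ with $f^*\cD=\gamma^*\Delta$.
\item[(b)] If $\gamma(C)\subset\Delta$, a lift is a $B$-morphism $h\colon C\to\cD$ together with any isomorphism $\gamma^*\cO(\Delta)\cong h^*\cO(\cD)$.
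\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:smooth}
The scheme $Y=Y(R,\Delta)$ is smooth over $R$, and $T_{Y/R}$ is the pullback of $\cT$.
\end{lemma}

\begin{proof}
Away from $\cD$ we have $Y=(R\smallsetminus\Delta)\times_B(\cX\smallsetminus\cD)$. Near a point of $\cD$, complete $x_1$ to \'etale coordinates $x_1,\dots,x_n$ on $\cX$ over $B$. By base change, $(a,x_2,\dots,x_n)$ is an \'etale map from $Y$ to $R\times\Gm\times\A^{n-1}$. So $Y$ is smooth over $R$, and the rule $dx_1/x_1\mapsto da/a$ extends the pullback of differentials to an isomorphism from the pullback of $\Omega_{\cX/B}(\log\cD)$ onto $\Omega_{Y/R}$. The rule is independent of choices: multiplying $x_1$ and $\delta$ by units $w$ and $w'$ multiplies $a$ by $w/w'$, and $dw'=0$ in $\Omega_{Y/R}$.
\end{proof}

Put $Y_c=Y(\PP^1_B,c\cdot\infty)$. By (a), the $\A^1$-curves of contact order $c$ are the sections of $Y_c$ over the fibers of $\PP^1_B\to B$. The part of $Y_c$ over $u=0$ is $\cX\smallsetminus\cD$, and the part over $u=\infty$ is a $\Gm$-torsor $N\to\cD$. The value in $N$ of a curve $g$ is its \emph{leading term}. It records the endpoint and the coefficient $a$ in $g^*x_1=au^{-c}+\cdots$. Replacing $g(u)$ by $g(\mu u)$ multiplies $a$ by $\mu^{-c}$.

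\begin{lemma}\label{lem:open}
The endpoints of the very free $\A^1$-curves of contact order $c$ are the geometric points of an open set $V_c\subset\cD$. Their values at $0$ likewise form an open subset of $\cX$. For any field $K$, each $y\in N(K)$ lying over $V_c$ is the leading term of such a curve defined over a finite separable extension of $K$.
\end{lemma}

\begin{proof}
These curves form an open subspace $M$ of the space of sections of $Y_c$ given by (F2). Since $H^1(g^*\cT(-1))=0$ for $g\in M$, (F1) shows that the evaluations $M\to N$ at $\infty$ and $M\to\cX$ at $0$ are smooth, hence open. By rescaling $u$, the image of $M$ in $N$ is a union of fibers of $N\to\cD$, so it is the preimage of an open set $V_c$. The fiber of $M$ over $y$ is smooth over $K$ and nonempty, so it has a point over a finite separable extension.
\end{proof}

We come to the main step, in which no pair appears. Let $B$ be a smooth projective geometrically connected curve over a field $K$, with a point $o\in B(K)$ and a line bundle $A$. Let $R\to B$ be the ruled surface obtained by adding a section $\Sigma$ at infinity to the total space of $A^{\otimes2}$. We identify $\Sigma$ with $B$, so that $\cO(\Sigma)|_\Sigma\cong A^{\otimes-2}$. We write $R_Z$ for the preimage in $R$ of a divisor $Z\subset B$.

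Suppose that $q$ is a rational section of $A$ with
\[
\operatorname{div}q=Z+P-m\cdot o,\qquad m\ge1,
\]
where $Z$ and $P$ are disjoint effective divisors, \'etale over $K$ and not containing $o$. For $\lambda\neq0$, the graph of $\lambda q^2$ is a section $\gamma_\lambda\colon B\to R$ with $\gamma_\lambda^*\Sigma=2m\cdot o$. It passes through the origin of each fiber over $P$. Only the case $B=\PP^1$, $P=0$ is needed for Theorem \ref{thm:large}.

\begin{proposition}\label{prop:lift}
Let $K$ be large, and let $Y\to R$ be smooth, separated and of finite type. Let $s$ be a section of $Y$ over the comb $C=\Sigma+R_Z+R_P$, and put $\cE=s^*T_{Y/R}$. Assume that
\begin{enumerate}
\item $\cE$ is ample on $R_Z$ and globally generated on $R_P$;
\item $H^1(B,\cE|_\Sigma(Z-P-2o))=0$.
\end{enumerate}
Then for some $\lambda\in K^\times$ the section $\gamma_\lambda$ has a lift $f\colon B\to Y$ which agrees with $s\circ\gamma_\lambda$ at $o$ and on $P$, and satisfies $H^1(B,f^*T_{Y/R}(-2o))=0$.
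\end{proposition}

\begin{proof}
The ideal of $C$ in $C+R_P$ is $\cO_{R_P}(-1)$ and has square zero. So by (1) and (F1) we may extend $s$ to $C+R_P$.

\step{Step 1. Pull back by the square.}
Let $S$ be the blow-up of $B\times\spec K[[t]]$ along $(Z+P)\times\{0\}$, with projection $\beta\colon S\to B$. Its special fiber is $S_0=H+E_Z+E_P$, where $H\cong B$ and $E_Z$, $E_P$ are the exceptional divisors over $Z$, $P$. The rational section $q/t$ of $\beta^*A$ has polar divisor $H+m\beta^*o$. Its zero divisor is the strict transform of $(Z+P)\times\spec K[[t]]$, which is disjoint from the poles. Hence $(q/t)^2$ defines a $B$-morphism
\[
\varphi\colon S\to R,\qquad \varphi^*\Sigma=2H+2m\beta^*o.
\]
It maps $H$ isomorphically onto $\Sigma$ and each exceptional curve with degree two onto a fiber. On the generic fiber it is $\gamma_{t^{-2}}$. For $n\ge1$ put
\[
W_n=nS_0+H+\beta^*(P+2o).
\]
Since $E_Z+E_P\le\beta^*(Z+P)$, we have
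\[
W_1\le 2H+\beta^*(Z+2P+2m\cdot o)=\varphi^*(C+R_P).
\]
Thus $\Phi_1=s\circ\varphi$ is a lift of $\varphi$ over $W_1$.

\step{Step 2. Lift order by order.}
The ideal of $W_n$ in $W_{n+1}$ is $\cO(-W_n)|_{S_0}$, and it has square zero because $S_0\le W_n$. As $S_0$ is principal, (F1) extends $\Phi_1$ to compatible lifts $\Phi_n\colon W_n\to Y$ provided that $H^1(S_0,\cF)=0$, where
\[
\cF=\varphi^*\cE\otimes\cO(-H-\beta^*(P+2o))|_{S_0}.
\]
The bundle $\cO(-H)\cong\cO(E_Z+E_P)$ has degree $-1$ on each exceptional curve, and restricts to $\cO_B(Z+P)$ on $H$. Filter $\cF$ by the subsheaves of sections vanishing on $E_P$ and on $E_P+H$. The graded pieces are
\[
\varphi^*\cE|_{E_P}(-1),\qquad \cE|_\Sigma(Z-P-2o),\qquad \varphi^*\cE|_{E_Z}(-2).
\]
By (1) and (2), none of them has $H^1$. So $H^1(S_0,\cF)=0$.

\step{Step 3. Specialize.}
By (F3), the restrictions $\Phi_n|_{nS_0}$ come from a morphism $\Phi\colon S\to Y$. By the uniqueness in (F3), it lifts $\varphi$ and extends $\Phi_1$. Its generic fiber $f$ is therefore a lift of $\gamma_{t^{-2}}$ over $K((t))$ with the required values at $o$ and on $P$. Semicontinuity gives $H^1(f^*T_{Y/R}(-P-2o))=0$, and hence $H^1(f^*T_{Y/R}(-2o))=0$. The lift $f$ spreads out, with these properties, over a finitely generated $K$-subalgebra of $K((t))$ containing $t$ and $t^{-1}$. By (F4) it can be specialized to $K$.
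\end{proof}

The next lemma pushes a section of the boundary off the boundary, except at one point. The choice of $A$ and $Z$ in its proof follows \cite[Lemma 21]{HT08}.

\begin{lemma}\label{lem:push}
Let $(\cX,\cD)$ be a smooth pair over a smooth projective connected curve $B$ over an algebraically closed field. Let $h\colon B\to\cD$ be a section meeting $V=\bigcup_cV_c$. Let $o,b_1,\dots,b_r\in B$ be distinct points, $r\ge0$, and let $g_i$ be a free $\A^1$-curve in $\cX_{b_i}$ with endpoint $h(b_i)$. Then there is a section $f\colon B\to\cX$ with
\[
f^{-1}(\cD)=\{o\},\quad f(o)=h(o),\quad f(b_i)=g_i(0),\quad H^1(B,f^*\cT(-2o))=0.
\]
\end{lemma}

\begin{proof}
Passing to a common multiple of the contact orders, we may assume that $h$ meets $V_c$ and that every $g_i$ has contact order $c$. Since $\operatorname{Pic}^0(B)$ is divisible, there are an integer $e\ge0$ and a line bundle $A$ with
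\[
A^{\otimes-2c}(e\cdot o)\cong h^*\cO(\cD).
\]
Form $R$ as above, and put $\Delta=c\Sigma+eR_o$ and $Y=Y(R,\Delta)$. The left side is $\cO(\Delta)|_\Sigma$, so by Construction \ref{con:Y}(b) the map $h$ gives a section $s$ of $Y$ over $\Sigma$.

Let $P=\sum b_i$, and let $Z$ be a general member of $|A(m\cdot o-P)|$ for $m\gg0$. By Bertini's theorem, $Z$ is reduced, avoids $P+o$, and lies in $h^{-1}(V_c)$. By Serre vanishing, $H^1(B,h^*\cT(Z-P-2o))=0$.

For $b\neq o$, a basis of the line $A_b$ identifies $Y|_{R_b}$ with the fiber of $Y_c$ over $b$. The value of $s$ at $\Sigma\cap R_b$ becomes a point $y_b\in N$ over $h(b)$. For $b\in Z$, Lemma \ref{lem:open} gives a very free curve with leading term $y_b$. For $b=b_i$, a suitable rescaling $g_i(\mu u)$ has leading term $y_b$. These curves extend $s$ to $\Sigma+R_Z+R_P$. In view of Lemma \ref{lem:smooth}, Proposition \ref{prop:lift} applies. Let $f$ be the projection to $\cX$ of the lift that it provides. Then $f^*\cD=\gamma_\lambda^*\Delta=(2cm+e)\cdot o$, and the other three properties are the conclusions of the proposition.
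\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Form $Y_c$, $N$, $V_c$ and $V=\bigcup_cV_c$ for the pair $(X,D)$ over $K$. By hypothesis $V$ is nonempty.

\step{Step 1. Move the endpoint.}
Let $h\colon\PP^1\to D$ be a rational curve over $\Kbar$ which meets $V$. Apply Lemma \ref{lem:push} to the graph of $h$ in the constant pair over $\PP^1_{\Kbar}$, with $o=\infty$ and $r=0$. We get a very free $\A^1$-curve with endpoint $h(\infty)$, so $h(\infty)\in V$. Reparametrizing $h$, we see that its whole image lies in $V$. Since $D$ is connected by chains of rational curves, $V=D$.

\step{Step 2. Find a curve over $K$.}
Choose $c$ with $p\in V_c$, and a point $y\in N(K)$ over $p$. By Lemma \ref{lem:open}, $y$ is the leading term of a very free curve $g\colon\PP^1_L\to Y_c$ over a finite separable extension $L=K[z]/(q)$. In Proposition \ref{prop:lift} take $B=\PP^1$ with coordinate $z$, and
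\[
o=\infty,\quad A=\cO,\quad Z=\{q=0\}=\spec L,\quad P=0,\quad m=[L:K].
\]
Then $R=B\times\PP^1$, and we take $Y=B\times Y_c$. The constant $y$ on $\Sigma=B\times\{\infty\}$ and the curve $g$ on $R_Z=\PP^1_L$ agree on $\Sigma\cap R_Z=\spec L$, so they define a section $s$ over the comb. Condition (1) holds because $g$ is very free. Condition (2) holds because $\cE|_\Sigma$ is trivial and $m\ge1$. Projecting the resulting lift to $X$, we obtain a $K$-morphism $f\colon\PP^1\to X$ with
\[
f^*D=2cm\cdot\infty,\qquad f(\infty)=p,\qquad H^1(\PP^1,f^*\cT(-2))=0.
\]
This is the required curve.
\end{proof}

\begin{remark}
The square in Proposition \ref{prop:lift} supplies a lift over the doubled handle $2H$. All later obstructions are then twisted by the conormal bundle of $H$, whose degree is the number of teeth. This is why the handle need not be free, and why chains of arbitrary rational curves suffice in Theorem \ref{thm:large}.
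\end{remark}

\section{Zariski density}

As in \cite{CZ16}, the handle comes from the existence of sections of rationally connected fibrations \cite{GHS,KMM}. We use the following form, which is contained in \cite[Theorem 3]{HT06}. Let $\cD\to B$ be flat and proper, with smooth rationally connected generic fiber, over an algebraically closed field of characteristic zero. Then any finitely many points lying in distinct smooth fibers lie on a common section.

\begin{proof}[Proof of Theorem \ref{thm:density}]
We reduce to Lemma \ref{lem:push}.

\step{Step 1. Pass to a smooth pair.}
Resolving the singularities of $\cX$, and then those of the strict transform of $\cD$, changes nothing over $B\smallsetminus T$. So we may assume that $\cX$ and $\cD$ are nonsingular. Remove from $\cX$ the points at which $\cX\to B$ or $\cD\to B$ is not smooth. What remains is a smooth pair $(\cX^\circ,\cD^\circ)$ over $B$, containing the generic fiber and the fibers of good reduction. It also contains every section of $\cD\to B$, because the differentials of both projections are surjective along a section.

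\step{Step 2. Construct the section.}
The geometric generic fiber has a very free $\A^1$-curve, so the open set $V_c\subset\cD^\circ$ is nonempty for some $c$. Choose a point $y_0\in V_c(k)$ over a place of good reduction other than the $b_i$. Choose free $\A^1$-curves $g_i$ in $\cX_{b_i}$ through $x_i$, and translate the parameter so that $g_i(0)=x_i$. Let $h$ be a section of $\cD$ through $y_0,g_1(\infty),\dots,g_r(\infty)$, and pick $o\in T$. Lemma \ref{lem:push} gives a section $f$ with $f^{-1}(\cD)=\{o\}$ and $f(b_i)=x_i$ for all $i$.

\step{Step 3. Deduce density.}
By Lemma \ref{lem:open}, the values at $0$ of the very free $\A^1$-curves of contact order $c$ form a nonempty, hence dense, open subset of $\cX$. By Step 2, each closed point of this set over a place of good reduction outside $T$ lies on a $T$-integral point. Hence the $T$-integral points are Zariski dense.
\end{proof}

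\end{document}
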